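# Nonnormal del Pezzo surfaces without residues

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

**0.1** Fix an algebraically closed field $k$ of characteristic $p\ge0$. A *nonnormal del Pezzo surface* will mean a reduced, connected, projective Gorenstein surface $X$ over $k$ which is not normal, and for which $\mathcal O_X(1)=\omega_X^{-1}$ is ample. It may be reducible. Let $\pi\colon Y=\coprod_{i=1}^rY_i\to X$ be its normalisation. The conductor ideal $\mathfrak c$ defines subschemes $C=\coprod C_i\subset Y$ and $D\subset X$, and $\pi$ restricts to $\varphi\colon C\to D$. Put $\Gamma=D_{\rm red}$. The surface is *tame* if $C$ is reduced or $\Gamma$ is nonsingular.

Reid [Reid, Theorem 1.5] classified the tame surfaces. He also showed that tameness is equivalent to $H^1(\mathcal O_X)=0$, and that it is automatic in characteristic $0$. This paper gives a shorter proof of these results, in all characteristics and for any number of components. The full statement is Theorem 1.5 below.

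**0.2** The problem is to determine $\varphi$. Reid describes $\omega_X$ by Rosenlicht differentials, develops the theory of Gorenstein singularities in codimension 1, and computes the trace map of $\varphi$ in coordinates. I work instead with the quotient $Q=\mathcal O_Y/\mathcal O_X$, which is isomorphic to $\omega_D(1)$, and use the following principle:

> The dualising sheaf of a singular reduced curve is not a module over the normalisation of the curve.

Suppose that the nodes of the $C_i$ fail to match, or that $\Gamma$ acquires a cusp in characteristic $0$. In each case one sees directly that $Q$, or its subsheaf $\omega_\Gamma(1)$, *is* such a module. For the cusp, the reason is just that every polynomial is a derivative. So neither happens, and the classification follows. Conversely, the surfaces in the list are Gorenstein because their Hilbert polynomial is symmetric. No residue or trace is computed, and the inequality $n\le2\delta$ of [Reid, §3] is not needed.

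**0.3 Earlier work.** The list is Reid's. From his paper I also take three ideas: the use of the cone theorem in 1.2, the use of a socle in 2.4, and the description of a glueing of double lines by a derivation in 3.3. The ring in 3.4 is that of his wild cusps, up to the value of an exponent. All of this is proved here, and no result of [Reid] is assumed. His finer analysis of surfaces that are not tame (see also [Schröer]) is not part of the theorem, and I do not repeat it.

The equality $\chi(\mathcal O_X)=1$ for irreducible $X$ in characteristic $0$ is due to Mori and Goto. The isomorphism $Q\cong\omega_D(1)$ is well known; as I recall, it is used in [Mori, §3] and in [Abe–Furushima], which treat that case. I have not compared those arguments with mine in detail, and claim no priority for that case. Irreducible embedded surfaces are studied as projections of surfaces of minimal degree in [Fujita] and [Brodmann–Schenzel]. The recent accounts [Bernasconi–Martin] and [Onuki] refer to Reid for the classification. The argument of 4.2 is modelled on the Gorenstein criterion of [Stanley], and that of 4.4 is standard.

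**0.4 Results quoted.** Direct images under finite morphisms are omitted from the notation. For a polarised scheme $Z$, write $R(Z)=\bigoplus_{n\ge0}H^0(\mathcal O_Z(n))$. Besides resolution of surface singularities, I use four general results.

(Q1) *Duality* [Hartshorne, III.7], [Bruns–Herzog, §3.3]. Let $Z$ be projective and Cohen–Macaulay of pure dimension $n$. Serre duality holds on $Z$. If $W\to Z$ is finite and $W$ is Cohen–Macaulay of pure dimension $n-c$, then $\omega_W=\mathcal Ext^c(\mathcal O_W,\omega_Z)$; when $c=0$, the sheaf $\mathcal O_W$ is its own double $\omega_Z$-dual. The sheaf $\omega_Z$ is torsion-free, that is, has no sections supported in dimension $<n$. Its stalk at each generic point has a socle of length 1, and $\mathcal End(\omega_Z)=\mathcal O_Z$.

(Q2) *The cone theorem* [Mori, 1.4 and 2.1]. Let $L$ be a nef divisor on a nonsingular projective surface $S$, with $K_S+L$ not nef. Then there is a curve $G$ with $(K_S+L)G<0$ that is a $(-1)$-curve, a fibre of a $\mathbb P^1$-bundle structure on $S$, or a line in $S=\mathbb P^2$.

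(Q3) *Scrolls* [Eisenbud–Harris]. Let $Y\subset\mathbb P^{d+1}$ be the plane, the Veronese surface or a rational normal surface scroll (possibly a cone), of degree $d$. Then $Y$ is projectively normal and cut out by quadrics, $H^1(\mathcal O_Y(n))=0$ for all $n$, and $\chi(\mathcal O_Y(n))=d\,n(n+1)/2+n+1$.

(Q4) *Graded rings* [Goto–Watanabe, §5.1]. If $X$ is as in 0.1 and $H^1(\mathcal O_X(n))=0$ for all $n$, then $R(X)$ is a Gorenstein ring.

### Contents

§1. The pieces $C\subset Y$ and the list of surfaces

§2. The quotient $\mathcal O_Y/\mathcal O_X$

§3. The glueing map and proof of Theorem 1.5, (I) and (II)

§4. The converse and the projective models

References

## §1. The pieces $C\subset Y$ and the list of surfaces

A *piece* is an irreducible normal projective surface $Y$, together with an ample Cartier divisor $H=\mathcal O_Y(1)$ and a Weil divisor $C>0$, such that $K_Y+C+H\sim0$. Put $d=H^2$. Write $F$ and $E$ for the fibre and the negative section of $\mathbb F_a$, and $\mathbb F_{a;j}$ for the image of $\mathbb F_a$ under $|(a+j)F+E|$.

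**1.1 Theorem.** *The pieces are as follows. In each case $H$ embeds $Y$ in $\mathbb P^{d+1}$, and $C$ is a conic in a plane $\Pi$. If $d\ge2$ then $Y\cap\Pi=C$.*

| Case | $Y$ | $d$ | Class of $C$ | The conic $C$ |
|---|---|---|---|---|
| (a) | $\mathbb P^2,\ \mathcal O(1)$ | $1$ | $\mathcal O(2)$ | any |
| (b) | $\mathbb P^2,\ \mathcal O(2)$ | $4$ | $\mathcal O(1)$ | smooth |
| (c) | the cone $\mathbb F_{a;0}$, $a\ge2$ | $a$ | $2F$ | line pair or double line; also smooth if $a=2$ |
| (d) | $\mathbb F_{a;1}$, $a\ge0$ | $a+2$ | $F+E$ | line pair; also smooth if $a\le1$ |
| (e) | $\mathbb F_{a;2}$, $a\ge0$ | $a+4$ | $E$ | smooth |

**1.2 Proof.** Let $S\to Y$ be the minimal resolution and $L$ the pullback of $H$. Since $(K_S+L)L=-CH<0$, the divisor $K_S+L$ is not nef. Take $G$ as in (Q2). A $(-1)$-curve $G$ would have $LG=0$, contrary to minimality. If $S=\mathbb P^2$ we get (a) or (b).

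Otherwise $G$ is a fibre of a $\mathbb P^1$-bundle over a curve of genus $g$, and $LG=1$. Then $K_S+2L$ is numerically a multiple of $G$, so
$$0=(K_S+2L)^2=8(1-g)+4(K_S+L)L,$$
which forces $g=0$. Thus $S=\mathbb F_a$ and $L=(a+j)F+E$ with $j=LE\ge0$, so $Y=\mathbb F_{a;j}$. If $j=0$ then $a\ge2$, by minimality and because $L^2=a>0$. The class of $C$ is the image of $-K_S-L=E+(2-j)F$. This is effective exactly when $j\le2$, giving (c), (d) and (e).

The ideal sheaf of $C$ is $\omega_Y(1)$. By (Q3) and duality,
$$H^1(\omega_Y(n))=0\ \text{ for all }n,\qquad \chi(\mathcal O_C(n))=\chi(\mathcal O_Y(n))-\chi(\mathcal O_Y(-n-1))=2n+1.\tag{1}$$
The linear forms vanishing on $C$ make up a space of dimension $h^0(\omega_Y(2))=\chi(\mathcal O_Y(-2))=d-1$. So $C$ spans a plane $\Pi$, and is a conic by (1). If $d\ge2$, some quadric through $Y$ does not contain $\Pi$, and it cuts out exactly $C$ on $\Pi$.

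For the last column, note that an irreducible curve on $\mathbb F_{a;0}$ other than a generator has degree $\ge a$. Also, the class $F+E$ on $\mathbb F_a$ is not divisible by 2, and has $E$ as a fixed component exactly when $a\ge2$. Q.E.D.

**1.3 Standard glueings.** Take pieces $C_i\subset Y_i$ of degrees $d_i$, for $i=1,\dots,r$. Put $Y=\coprod Y_i$, $C=\coprod C_i$ and $d=\sum d_i$. A *standard glueing* is a morphism $\varphi\colon C\to D\subset\mathbb P^r$, given on each $C_i$ by linear forms, of one of four kinds.

- *Projection* ($r=1$). Here $D=\mathbb P^1$, and $\varphi$ is the projection from a point $P_0\in\Pi\setminus C$.
- *Pair* ($r=2$). Here $D$ is a plane conic, and $C_1$ and $C_2$ both map isomorphically onto it.
- *Cycle* ($r\ge3$). Here $D$ is a union of linearly independent concurrent lines $m_1,\dots,m_r$, and $C_i$ maps isomorphically onto $m_{i-1}\cup m_i$, with indices taken mod $r$.
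- *Book* ($r\ge3$). Here $D$ is the first order neighbourhood of a line $\ell$, and $C_i$ maps isomorphically onto the double line $2\ell$ in a plane $\Pi_i\supset\ell$. Any $r-1$ of these planes span $\mathbb P^r$.

For $r\ge2$, I identify the plane of $C_i$ with its image $\Pi_i\subset\mathbb P^r$.

In every case $\mathcal O_D\subset\mathcal O_C$. The homogeneous coordinate ring of $D$ is free over a polynomial ring in two linear forms, with a basis consisting of $1$ and $r-1$ linear forms. (For a cycle, the ring is $k[x_0,t_1,\dots,t_r]/(t_it_j: i\ne j)$; use $x_0$ and $\sum t_i$.) Hence this ring is $R(D)$, and
$$\chi(\mathcal O_D(n))=rn+1,\qquad H^1(\mathcal O_D(n))=0\ \text{ for }n\ge0.\tag{2}$$
The *glued surface* is $\operatorname{Proj}R$, where
$$R=\{f\in R(Y): f|_C\in R(D)\}.\tag{3}$$

**1.4 Projective models.** In §4 the glued surfaces are identified as follows. Here $g_1$ and $g_2$ denote forms of degrees 1 and 2 in the variables $x_i$.

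- *$d\ge3$ and $r=1$.* The image in $\mathbb P^d$ of $Y\subset\mathbb P^{d+1}$ under projection from $P_0$.
- *$d\ge3$ and $r\ge2$.* The union of the $Y_i$ in $\mathbb P^d\supset\mathbb P^r$, placed so that the span of $Y_i$ meets $\mathbb P^r$ in $\Pi_i$, and these spans are independent modulo $\mathbb P^r$.
- *$d=2$ and $r=2$.* The quartic $w(w-q)=0$ in $\mathbb P(1,1,1,2)$, where $q=0$ is the conic $D$.
- *$d=2$ and $r=1$.* The quartic $w^2+x_0g_1w=x_0^2g_2$ in $\mathbb P(1,1,1,2)$, where $Y$ is the quadric $u^2+g_1u=g_2$ and $C$ is its section $x_0=0$.
- *$d=1$.* The sextic $z^2+g_1yz=y^3+g_2y^2$ in $\mathbb P(1,1,2,3)$, where $C\subset\mathbb P^2$ is the conic $u^2+g_1u=g_2$.

These are the examples of [Reid, 1.3–4]. For $d\ge3$, projections are his (A), (C$_1$) and (D$_1$), according to the type of the conic, and pairs are (B), (C$_2$) and (D$_2$). Cycles are (C$_r$) and books are (D$_r$). His case (A) must be read as including the cubic scroll with a smooth conic, as it is in [Onuki]. For $d\le2$ and $p\ne2$, completing the square gives his equations; those above also cover $p=2$.

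**1.5 Main theorem.**

(I) *Every tame nonnormal del Pezzo surface is obtained from pieces in Theorem 1.1 by a standard glueing.*

(II) *For any nonnormal del Pezzo surface $X$,*
$$X\text{ is tame}\iff H^1(\mathcal O_X)=0\iff\chi(\mathcal O_X)=1.$$
*If $X$ is not tame, then $p>0$ and $\dim T_PX\ge p$ at some point $P$. In particular, $X$ is tame if $p=0$, or if $p\ge5$ and $X$ is locally a divisor in a nonsingular 3-fold.*

(III) *Every standard glueing gives a tame nonnormal del Pezzo surface, with normalisation $Y$ and conductor subschemes $C$ and $D$. Its anticanonical model is the one in 1.4.*

## §2. The quotient $\mathcal O_Y/\mathcal O_X$

In §§2–3, $X$ is any nonnormal del Pezzo surface, with the notation of 0.1. Put
$$Q=\mathcal O_Y/\mathcal O_X=\mathcal O_C/\mathcal O_D,$$
and let $Q_0\subset Q$ be the subsheaf killed by the nilradical of $\mathcal O_D$.

**2.1 Proposition.** *We have $\mathfrak c\cong\omega_Y(1)$, and each $C_i\subset Y_i$ is a piece. Moreover, $D$ is a Cohen–Macaulay curve, and*
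$$Q\cong\omega_D(1),\qquad Q_0\cong\omega_\Gamma(1).$$

*Proof.* The normal surface $Y$ is Cohen–Macaulay, so (Q1) gives $\mathfrak c=\mathcal Hom(\mathcal O_Y,\mathcal O_X)\cong\omega_Y(1)$. Therefore $C$ is a Weil divisor and $K_Y+C+H\sim0$. If $C_i$ were empty, $Y_i$ would be a connected component of $X$, and $X$ would be normal.

Since $\mathcal O_D\subset\mathcal O_C$ has no sections of finite support, $D$ is a Cohen–Macaulay curve. Dualising $0\to\mathfrak c\to\mathcal O_X\to\mathcal O_D\to0$ gives
$$0\to\mathcal O_X\to\mathcal Hom(\mathfrak c,\mathcal O_X)\to\mathcal Ext^1(\mathcal O_D,\mathcal O_X)\to0.$$
By (Q1), the middle term is $\mathcal O_Y$ and the last is $\omega_D(1)$. Finally, $Q_0=\mathcal Hom(\mathcal O_\Gamma,Q)\cong\omega_\Gamma(1)$. Q.E.D.

**2.2 Corollary.** *Let $P\in\Gamma$. Suppose that the stalk $Q_{0,P}$ is stable under multiplication by the normalisation of $\mathcal O_{\Gamma,P}$. Then $\Gamma$ is nonsingular at $P$.*

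*Proof.* Every element of the normalisation then gives an endomorphism of $\omega_{\Gamma,P}$, and $\mathcal End(\omega_\Gamma)=\mathcal O_\Gamma$. Q.E.D.

**2.3 Corollary.** (i) *A local section of $\mathcal O_C$ that lies in $\mathcal O_D$ at the generic points of $D$ lies in $\mathcal O_D$.*

(ii) *The conics $C_i$ cannot be divided into two nonempty groups whose images in $D$ have no common component.*

*Proof.* Part (i) says that $Q$ is torsion-free. Given a division as in (ii), take the function on $Y$ equal to $0$ on the components of one group and $1$ on the others. By (i) it lies in $\mathcal O_X$, which contradicts the connectedness of $X$. Q.E.D.

**2.4 Lemma.** *Let $A\subset B$ be the stalks of $\mathcal O_D\subset\mathcal O_C$ at a generic point $\eta$ of $D$. Let $\mathfrak m$ be the maximal ideal of $A$, and $N$ the nilradical of $B$. Then $A$ contains no nonzero ideal of $B$, and one of the following holds.*

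(i) *$N=0$, $A$ is a field, and $\dim_AB=2$.*

(ii) *Every component of $C$ over $\eta$ is a double line, and the socle of $B/A$ is $(A+N)/A=N/\mathfrak m$, of dimension 1 over $A/\mathfrak m$.*

*Proof.* The first assertion holds by definition of the conductor. We have $\mathfrak m=A\cap N$, and $N^2=0$ because the $C_i$ are conics. By 2.1 and (Q1), the socle of $B/A$ has length 1. If $N=0$, this gives (i).

If $N\ne0$ then $N\not\subset A$ and $\mathfrak mN=0$, so $(A+N)/A$ is the socle. Suppose that $B$ has a factor which is a field, with idempotent $e$. Then $\mathfrak me=0$, so $e\in A+N$. But $A+N$ is a local ring, so $e=1$ and $B$ is a field, a contradiction. Q.E.D.

## §3. The glueing map and proof of Theorem 1.5, (I) and (II)

By 2.4 and 2.3, (ii), there are two cases. Either $C$ is reduced, or all the $C_i$ are double lines with the same image $\Gamma$.

Two remarks on degrees are used throughout. First, the degree of a component of $C_{\rm red}$ is divisible by the degree of its image, so every line in $C$ maps birationally onto its image. Second, suppose that $r=1$ and $D\cong\mathbb P^1$ has degree 1. Then $\varphi$ is given by a pencil of linear forms without base points on $C$, so it is a projection.

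**3.1 Smooth conics.** Suppose that $C$ is reduced. Then so is $D$, and $Q_0=Q$. The map of normalisations $\widetilde C\to\widetilde D$ has degree 2 by 2.4, and 2.3, (i) gives
$$\mathcal O_D=\mathcal O_C\cap\mathcal O_{\widetilde D}\quad\text{inside }\mathcal O_{\widetilde C}.\tag{4}$$

Suppose that $C_1$ is a smooth conic. It either double covers a curve of degree 1, or maps birationally to a curve of degree 2. In the latter case exactly one other component of $C$ has the same image, and it is also a smooth conic. By 2.3, (ii), we get $r=1$ in the first case and $r=2$ in the second. In both cases $C$ is normal, so (4) gives $D=\widetilde D\cong\mathbb P^1$. Thus $\varphi$ is a projection or a pair.

**3.2 Line pairs.** If $C$ is reduced and contains no smooth conic, exactly two lines lie over each component of $D$. By 2.3, (ii), we can number the components $m_1,\dots,m_r\cong\mathbb P^1$ of $\widetilde D$ cyclically, so that the two lines of $C_i$ map isomorphically to $m_{i-1}$ and $m_i$. The node of $C_i$ gives points $\beta_{i-1}\in m_{i-1}$ and $\alpha_i\in m_i$.

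The sheaf $\mathcal O_C$ is the kernel of the map $\delta\colon\mathcal O_{\widetilde C}\to k^r$ that takes the difference of the two values at each node. On $\mathcal O_{\widetilde D}$ this map is
$$\delta_i(f)=f(\alpha_i)-f(\beta_{i-1}),$$
and its kernel there is $\mathcal O_D$, by (4).

**Claim.** *$\alpha_i=\beta_i$ for every $i$.*

*Proof.* Suppose, say, that $\alpha_r\ne\beta_r$. Then $\delta$ is already surjective on $\mathcal O_{\widetilde D}$. Indeed, over an affine open set of $D$ containing the images of the nodes, put $f(\beta_r)=0$. Then choose in turn the values $f(\alpha_i)=f(\beta_i)$ for $i=1,\dots,r-1$, and finally $f(\alpha_r)$, so as to give $\delta_1,\dots,\delta_r$ any prescribed values.

Hence $\mathcal O_{\widetilde C}=\mathcal O_C+\mathcal O_{\widetilde D}$, and by (4),
$$Q=\mathcal O_C/(\mathcal O_C\cap\mathcal O_{\widetilde D})=\mathcal O_{\widetilde C}/\mathcal O_{\widetilde D}.$$
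This is an $\mathcal O_{\widetilde D}$-module, so $D=\widetilde D$ by 2.2. But $\mathcal O_{\widetilde D}/\mathcal O_D\cong k^r\ne0$, a contradiction. Q.E.D.

So $\mathcal O_D\subset\mathcal O_{\widetilde D}$ is defined by $f(\alpha_1)=\dots=f(\alpha_r)$. In other words, $D$ consists of $r$ lines joined transversally at one point. Take a section of $\mathcal O_D(1)$ that is nonzero at this point, and for each $i$ a nonzero section vanishing at this point and on all the lines except $m_i$. These sections embed $D$ in $\mathbb P^r$ as $r$ independent concurrent lines. Thus $\varphi$ is a projection, a pair or a cycle, according as $r=1$, $r=2$ or $r\ge3$.

**3.3 Double lines.** Now let all the $C_i$ be double lines. Identify each $(C_i)_{\rm red}$ with the normalisation $\ell\cong\mathbb P^1$ of $\Gamma$, and put $K=k(\ell)$. A double line in a plane retracts onto its line, so
$$\mathcal O_{C_i}=\mathcal O_\ell\oplus\mathcal N_i,\qquad\text{with }\mathcal N_i\cong\mathcal O_\ell(-1)\text{ and }\mathcal N_i^2=0.$$
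Put $\mathcal N=\bigoplus\mathcal N_i$. The sections of $\mathcal O_C$ whose $r$ restrictions to $\ell$ agree form the subring $\mathcal O^+=\mathcal O_\ell\oplus\mathcal N$. In the notation of 2.4, its generic stalk is $A+N$, and $V=(A+N)/A$ is a 1-dimensional $K$-vector space. Let
$$\Delta\colon\mathcal O^+\to V$$
be the quotient map. Since $Q$ is torsion-free with generic socle $V$, the kernel of $\Delta$ is $\mathcal O_D$ and its image is $Q_0$.

On $\mathcal N$, the map $\Delta$ is $\mathcal O_\ell$-linear. It is nonzero on each $\mathcal N_i$, because $A$ contains no nonzero ideal of $B$. So $\mathcal L=\Delta(\mathcal N)$ is an invertible sheaf on $\ell$.

On $\mathcal O_\ell$, the map $\Delta$ is the restriction of a $k$-derivation $\partial\colon K\to V$. Indeed, for $f\in K$ choose $n_f\in N$ with $f+n_f\in A$. Then $\partial f=-n_f$ modulo $\mathfrak m$, and the Leibniz rule follows from $(f+n_f)(g+n_g)=fg+(fn_g+gn_f)$.

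As $\mathcal O_\Gamma$ is the image of $\mathcal O_D$ in $\mathcal O_\ell$, we obtain equalities of sheaves on $\Gamma$:
$$\mathcal O_\Gamma=\{f\in\mathcal O_\ell:\partial f\in\mathcal L\},\qquad Q_0=\mathcal L+\partial\mathcal O_\ell.\tag{5}$$

**3.4 Proposition.** *In the situation of 3.3, suppose that $\Gamma$ is singular at $P$. Then $p>0$ and $\dim T_P\Gamma\ge p$.*

*Proof.* By (5), a function that agrees to high order with a constant at each point of $\ell$ over $P$ lies in $\mathcal O_{\Gamma,P}$. These constants can be chosen freely, so there is only one such point. Let $\widetilde{\mathcal O}$ be its local ring, and $x$ a local parameter. Identify $V$ with $K$ using a local generator of $\mathcal L$. Then $\partial f=hf'$ for some $h\in K$, where $f'=df/dx$, and (5) reads
$$\mathcal O_{\Gamma,P}=\{f\in\widetilde{\mathcal O}:hf'\in\widetilde{\mathcal O}\},\qquad Q_{0,P}=\widetilde{\mathcal O}+\{hf':f\in\widetilde{\mathcal O}\}.$$
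Since $\Gamma$ is singular at $P$, the function $h$ has a pole, of order $\mu\ge1$ say.

Suppose that $p=0$ or $p>\mu$. Then $1,x,\dots,x^{\mu-1}$ are all derivatives of polynomials, so $Q_{0,P}=h\widetilde{\mathcal O}$. This is an $\widetilde{\mathcal O}$-module, contradicting 2.2.

Therefore $0<p\le\mu$, and the first formula gives $\mathcal O_{\Gamma,P}=k[x^p]+x^{\mu+1}\widetilde{\mathcal O}$. The square of the maximal ideal of this ring lies in $x^{2p}k[x^p]+x^{\mu+p+1}\widetilde{\mathcal O}$. Consider $x^p$ together with the $p-1$ monomials $x^n$ for which $\mu<n\le\mu+p$ and $p\nmid n$. These $p$ elements of the maximal ideal are linearly independent modulo its square. Q.E.D.

**3.5 The tame case.** Suppose in 3.3 that $\Gamma=\ell$. Then $\partial\mathcal O_\ell\subset\mathcal L$ by (5), so
$$\mathcal L=Q_0\cong\omega_\ell(1)=\mathcal O_\ell(-1).$$
Each $\mathcal N_i\to\mathcal L$ is now a nonzero map between copies of $\mathcal O_\ell(-1)$, hence an isomorphism. Choose $y_i\in H^0(\mathcal N_i(1))$ all mapping to the same generator of $H^0(\mathcal L(1))$, and put $W=\{\sum c_iy_i:\sum c_i=0\}$. The nilradical $\mathcal N\cap\ker\Delta$ of $\mathcal O_D$ is $W\otimes\mathcal O_\ell(-1)$, so there is an exact sequence
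$$0\to W\otimes\mathcal O_\ell\to\mathcal O_D(1)\to\mathcal O_\ell(1)\to0.$$

As $H^1(\mathcal O_\ell)=0$, homogeneous coordinates on $\ell$ lift to $D$. Together with a basis of $W$, they map $D$ to the first order neighbourhood of a line in $\mathbb P^r$. This map is an isomorphism on the reduced curves and on the nilradicals, so it is an isomorphism.

If $r=1$, it follows that $\varphi$ is a projection. If $r\ge2$, restriction of $W$ to $C_i$ is the nonzero functional $c_i$. So $C_i$ is embedded as the double line in the plane through $\ell$ corresponding to $c_i\in W^*$. Any $r-1$ of the $c_i$ form a basis of $W^*$, so $\varphi$ is a pair or a book.

**3.6 Proof of Theorem 1.5, (I) and (II).** If $X$ is tame, then $\varphi$ is a standard glueing by 3.1, 3.2 and 3.5. Since $\mathcal O_X$ is the inverse image of $\mathcal O_D$ in $\mathcal O_Y$, the ring $R(X)$ is the ring (3). This proves (I).

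For any $X$ we have $h^0(\mathcal O_X)=1$ and $h^2(\mathcal O_X)=h^0(\mathcal O_X(-1))=0$, so $\chi(\mathcal O_X)=1-h^1(\mathcal O_X)$. The ideal $\mathfrak c\cong\omega_Y(1)$ has $H^1=0$ by (1), and $H^2=0$ by duality. Hence
$$H^1(\mathcal O_X)=H^1(\mathcal O_D).$$
In the tame case this vanishes by (2). Otherwise $\Gamma$ is an integral singular curve, so $H^1(\mathcal O_\Gamma)\ne0$, and $H^1(\mathcal O_D)$ surjects onto it. The rest of (II) is Proposition 3.4, because $T_P\Gamma\subset T_PX$. Q.E.D.

## §4. The converse and the projective models

It remains to prove (III). Start from a standard glueing, and let $X=\operatorname{Proj}R$, with $R$ as in (3).

**4.1 The glued surface.** By (1), the map $R(Y)\to R(C)$ is surjective. Its kernel $J=\bigoplus J_i$ lies in $R$, with $R/J=R(D)$. The module $R(Y)/R=R(C)/R(D)$ is finite over $R$. So $R(Y)$ is finite over $R$, and $R$ is finitely generated by the Artin–Tate lemma.

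The rings $R$ and $R(Y)$ agree after inverting any homogeneous element of $J$. Thus $Y\to X$ is finite, and identifies $Y\setminus C$ with $X\setminus D$. The sheaf $\mathcal O_X(1)$ is invertible, with $n$th power $\mathcal O_X(n)$: off $D$ because this holds on $Y$, and along $D$ because $R_1$ has no base points there. We have an exact sequence
$$0\to\mathcal O_X\to\mathcal O_Y\to Q\to0,\qquad Q=\mathcal O_C/\mathcal O_D\ne0,\tag{6}$$
which shows that $R=R(X)$. So $X$ is reduced, connected and nonnormal, with normalisation $Y$, and $\mathcal O_X(1)$ is ample.

In each case $Q$ has no sections of finite support:

- For a projection, $\varphi$ is a flat double cover, so $Q$ is invertible on $\mathbb P^1$.
- For a pair, $Q\cong\mathcal O_D$.
- For a cycle, a rational function on $D$ that is regular on $C$ is regular on each line, and takes the same value at the vertex on consecutive lines. So it is regular on $D$.
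- For a book, comparing nilradicals and reduced quotients shows that $Q$ is an extension of $\mathcal O_\ell^{\,r-1}$ by $\mathcal O_\ell(-1)$.

Hence (6) shows that $X$ has depth 2 at every closed point, so is Cohen–Macaulay. By (Q3), (1) and (2),
$$\chi(\mathcal O_X(n))=\chi(\mathcal O_Y(n))-(2n+1)r+(rn+1)=\frac{d\,n(n+1)}2+1.\tag{7}$$
If $r\ge2$, then $R(D)\to R(C_i)$ is surjective, hence so is $R\to R(Y_i)$. In this case I view $Y_i$ as a closed subscheme of $X$.

**4.2 Proposition.** $\omega_X\cong\mathcal O_X(-1)$.

*Proof.* We have $h^0(\mathcal O_X(-1))=0$ and $\chi(\mathcal O_X(-1))=1$, so $h^2(\mathcal O_X(-1))\ge1$. By duality there is a nonzero map $s\colon\mathcal O_X\to\omega_X(1)$. Its source and target have the same Hilbert polynomial, because (7) is invariant under $n\mapsto-n-1$. So it is enough to prove that $s$ is injective, that is, nonzero at every generic point. This is clear if $r=1$, as $\omega_X$ is torsion-free.

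Let $r\ge2$, and suppose that $s$ vanishes at a generic point. Renumber the components, cyclically in the case of a cycle, so that this is the generic point of $Y_r$. Put $X_j=Y_1\cup\dots\cup Y_j$. As $\omega_X$ is torsion-free, $s$ factors through $\mathcal O_{X_{r-1}}$, so duality gives $H^2(\mathcal O_{X_{r-1}}(-1))\ne0$. To get a contradiction, I show by induction that
$$H^2(\mathcal O_{X_j}(-1))=0\quad\text{for }j\le r-1.$$

Each $H^2(\mathcal O_{Y_i}(-1))$ vanishes, being dual to $H^0(\mathcal O_{Y_i}(-C_i))$. This settles $j=1$. For $2\le j\le r-1$, in both a cycle and a book, some linear form $t$ on $\mathbb P^r$ vanishes on $\Pi_1,\dots,\Pi_{j-1}$ but not on $\Pi_j$. Lift $t$ to $R_1$, and subtract elements of $J_1,\dots,J_{j-1}$ to make the lift vanish on $X_{j-1}$.

The kernel $\mathcal I$ of $\mathcal O_{X_j}\to\mathcal O_{X_{j-1}}$ is an ideal sheaf on $Y_j$ containing both $t$ and the ideal of $C_j$. It therefore defines a subscheme $Z$ of a line, and so $H^1(\mathcal O_Z(-1))=0$. Hence $H^2(\mathcal I(-1))=0$, which completes the induction. Q.E.D.

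So $X$ is a nonnormal del Pezzo surface. Its conductor divisor $C'$ satisfies $C'\le C$ by construction, and $C'\sim C$ by 2.1. Hence $C'=C$, the conductor subscheme of $X$ is $D$, and $X$ is tame. It remains to identify the models in 1.4.

**4.3 Degrees 1 and 2.** If $d=1$, choose coordinates $x_1,x_2,u$ on $Y=\mathbb P^2$ with $P_0=(0,0,1)$. Since $P_0\notin C$, the conic has an equation $q=u^2+g_1u-g_2$. The ring $R(Y)$ has basis $1,u$ over $T=k[x_1,x_2,q]$, so
$$R=k[x_1,x_2]+qR(Y)=T\oplus Tuq.$$
The generators $y=q$ and $z=uq$ satisfy $z^2+g_1yz=y^3+g_2y^2$.

If $d=2$ and $r=1$, choose coordinates $x_0,x_1,x_2,u$ on $\mathbb P^3$ with $\Pi=(x_0=0)$ and $P_0=(0,0,0,1)$. Since $P_0\notin Y$, the quadric has an equation $u^2+g_1u=g_2$. With $T=k[x_0,x_1,x_2]$, we get
$$R=k[x_1,x_2]+x_0R(Y)=T\oplus Tx_0u,$$
and $w=x_0u$ satisfies $w^2+x_0g_1w=x_0^2g_2$.

If $d=2$ and $r=2$, both pieces are planes, and $R=\{(f,g)\in T\times T:f\equiv g\bmod q\}$. This is $T\oplus Tw$ with $w=(q,0)$, and $w(w-q)=0$.

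**4.4 Degree at least 3.** First, $R_1$ has no base points. For $r=1$ it is the space of linear forms vanishing at $P_0\notin Y$, and for $r\ge2$ it surjects onto each $H^0(\mathcal O_{Y_i}(1))$.

Next, $H^1(\mathcal O_X(n))=0$ for all $n$. For $n\ge0$ this follows from (1), (2) and the sequence $0\to\omega_Y(1)\to\mathcal O_X\to\mathcal O_D\to0$, and for $n<0$ it then follows by duality. So $R$ is Gorenstein by (Q4), and by (7) its Hilbert series is
$$\frac{1+(d-2)t+t^2}{(1-t)^3}.$$

Three general elements of $R_1$ have no common zero, so they form a regular sequence. The quotient $\overline R$ is an Artinian Gorenstein ring with Hilbert function $1,\,d-2,\,1$, and its socle is $\overline R_2$. Since $d\ge3$, the space $\overline R_1$ is nonzero and not in the socle, so $\overline R_1\cdot\overline R_1=\overline R_2$. Hence $R_1$ generates $R$, and embeds $X$ in $\mathbb P^d$.

For $r=1$, this exhibits $X$ as the projection of $Y$ from $P_0$. For $r\ge2$, an element of $R_1$ is a collection of linear forms on the spans of the $Y_i$ whose restrictions to the planes $\Pi_i$ come from a single linear form on $\mathbb P^r$. These are exactly the linear forms on the configuration in 1.4, so $X$ is the union described there. This proves (III), and completes the proof of Theorem 1.5. Q.E.D.
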